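\documentclass{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dir}[2]{{\Uparrow_{#1}^{#2}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The structure of cohomogeneity one Alexandrov spaces]
{A Short Proof of the Structure Theorem for Cohomogeneity One Alexandrov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Galaz-Garc\'ia and Searle that
describes closed, cohomogeneity one Alexandrov spaces by group diagrams.
The curvature bound on the homogeneous spaces $K_\pm/H$ comes from the first
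variation formula and one triangle comparison. No splitting, join, slice or
gluing theorem is needed. We also give a short proof of the compact case of
Berestovski\u{\i}'s theorem that homogeneous Alexandrov spaces are Riemannian.
\end{abstract}

\maketitle

\section*{Introduction}

An action of a compact Lie group has \emph{cohomogeneity one} if its orbit
space is one-dimensional. Mostert \cite{Mo} described the closed manifolds
with such an action in terms of the isotropy groups. Galaz-Garc\'ia and Searle
\cite{GS} extended his description to Alexandrov spaces, where positively
curved homogeneous spaces take the place of the normal spheres. Their theorem
underlies the classifications in low dimensions in \cite{GS,GZ}. Here we derive
it directly from the basic theory of Alexandrov spaces in \cite{BBI,BGP}.

Throughout, $G$ is a compact Lie group, a \emph{closed} Alexandrov space is a
compact one without boundary, and $C(Y)$ is the compact cone over $Y$. As in
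\cite{GS}, we call $K/H$ a \emph{positively curved homogeneous space} if it is
$S^0$, a circle, or a connected manifold of dimension at least two with a
$K$-invariant metric of positive sectional curvature.

\begin{thma}[Galaz-Garc\'ia and Searle]
Suppose that $G$ acts effectively, isometrically and with cohomogeneity one on
a closed Alexandrov space $X$, and let $H$ be a principal isotropy group.
\begin{itemize}
\item[(1)] If $X/G$ is an interval, then there are isotropy groups
$K_\pm\supset H$ over its endpoints such that $K_\pm/H$ are positively curved
homogeneous spaces and $X$ is equivariantly homeomorphic to the union of cone
bundles
\[
G\times_{K_-}C(K_-/H)\ \cup_{G/H}\ G\times_{K_+}C(K_+/H).
\]
Conversely, given closed subgroups $H\subset K_\pm\subset G$ with $K_\pm/H$
positively curved, this union has a $G$-invariant metric that makes it a closed,
cohomogeneity one Alexandrov space with group diagram $(G,H,K_-,K_+)$.

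\item[(2)] If $X/G$ is a circle, then, up to equivariant homeomorphism, $X$ is
a bundle over $X/G$ with fiber $G/H$ and structure group $N(H)/H$. Hence $X$ is
a manifold.
\end{itemize}
\end{thma}

We allow $G$ to be disconnected. An arbitrary diagram may then give a
disconnected space, and the converse is understood on each component.

The proof in \cite{GS} uses the Splitting Theorem to split the tangent space of
an orbit off the tangent cone, and the Join Lemma to obtain the space of normal
directions. It identifies that space with $K_\pm/H$ through the space of
directions of $X/G$, and returns to $X$ by a slice theorem. The general slice
theorem that identifies the slice with the cone over the normal directions was
proved later by Harvey and Searle \cite{HS}. The converse in \cite{GS} rests on
Petrunin's Gluing Theorem \cite{Pet}.

We use none of these results, and never need an orbit to have a tangent space.
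Let $P$ and $Q$ be the orbits over the endpoints. We realize $K_-/H$ as the set
of directions of shortest paths from a point of $P$ to the \emph{opposite}
orbit $Q$. This set is convex because $\dist_P+\dist_Q$ is constant. For the
converse we interpolate between two smooth metrics away from $P$ and $Q$, so
there is nothing to glue.

To pass from a curvature bound in the sense of Alexandrov to sectional
curvature, both proofs need the following case of \cite[Theorem~7]{Be}.

\begin{thmb}[Berestovski\u{\i}]
If a compact Lie group $K$ acts transitively and isometrically on an Alexandrov
space $Y$ with isotropy group $H$, then the metric of $Y$ is the distance
function of a smooth $K$-invariant Riemannian metric on $K/H$.
\end{thmb}

Berestovski\u{\i} obtains this from his general theory of homogeneous length
spaces; see \cite{LN} for a local version. We prove it by averaging distance
functions.

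Several ingredients have earlier sources. Lemma~\ref{l:normal} is the argument
of Kleiner's Isotropy Lemma, given for Alexandrov spaces in
\cite[Lemma~2.1]{GG}. Corro, N\'u\~nez-Zimbr\'on and Santos-Rodr\'iguez
\cite{CNS}, who treat lower Ricci curvature bounds, observed that the
topological decomposition needs only a non-branching hypothesis. Convexity of
horizontal directions belongs to Lytchak's theory of submetries (see
\cite[Sections~3 and~5]{KL}); Proposition~\ref{p:directions} gives a direct
argument in our setting. The models $(G\times C)/K$ in the converse are those of
\cite{GS}, with Euclidean cones instead of spherical ones. Smoothing a function
by convolution over a group is a classical device.

Section~\ref{S:A} lists the facts we use and proves Theorem~A.
Section~\ref{S:B} proves Theorem~B from the same list.

\section{Preliminaries and Proof of Theorem A}\label{S:A}

We write $|xy|$ for the distance between two points. A \emph{geodesic} is a
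shortest path with unit speed. The isotropy group of $x$ is $G_x$. The orbit
space $X/G$ carries the distance between orbits, which is a length metric.

\subsection{Alexandrov geometry}\label{SS:facts}

An Alexandrov space is a complete, finite-dimensional length space that
locally has curvature $\geq\kappa$, for some fixed $\kappa\in\R$. Let $X$ be
one, of dimension $n\geq1$. Let $\Sigma_p$ be the space of directions at $p$
and $T_p$ the Euclidean cone over $\Sigma_p$. For $v,w\in T_p$ put
$\langle v,w\rangle=|v||w|\cos\angle(v,w)$. The point $p$ is \emph{regular} if
$T_p$ is isometric to $\R^n$, and \emph{singular} otherwise. We use the
following standard facts; see \cite{BGP} and \cite[Chapters~4 and~10]{BBI}.

\begin{itemize}
\item[(F1)] Geodesics do not branch, and a geodesic is determined by its initial
direction and its length. Angles are lower semicontinuous under convergence of
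geodesics.

\item[(F2)] $\Sigma_p$ is a compact Alexandrov space of curvature $\geq1$ (one
or two points if $n=1$). In particular, its triangles have perimeter at most
$2\pi$. The cone $T_p$ has curvature $\geq0$ and is the pointed
Gromov--Hausdorff limit of $(\lambda X,p)$ as $\lambda\to\infty$, with
$\sigma(s/\lambda)\to s\,\sigma'(0)$ for each geodesic $\sigma$ starting at $p$.

\item[(F3)] (First variation.) Let $Q$ be compact, let $p\notin Q$, and let
$\dir pQ\subset\Sigma_p$ be the set of directions of shortest paths from $p$ to
$Q$. Then
\[
d_p\dist_Q(v)=-\max\{\langle v,\xi\rangle:\xi\in\dir pQ\},\qquad v\in T_p,
\]
where $d_pf$ is the limit of $\lambda(f-f(p))$ under the convergence in (F2).
See \cite[11.4]{BGP}, or \cite[Theorem~4.3]{FOV} for geodesic directions; these
suffice, since they are dense and $\dist_Q$ is Lipschitz.

\item[(F4)] Regular points exist, and nonempty open sets have topological
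dimension $n$. If $X$ has no boundary, its singular set has Hausdorff dimension
at most $n-2$, and is empty if $n=1$ \cite[Sections~10 and~12]{BGP}.

\item[(F5)] The Euclidean cone over a space of curvature $\geq1$ has curvature
$\geq0$. This includes circles of length at most $2\pi$ and two points at
distance $\pi$. Products, and quotients by compact groups of isometries,
preserve curvature $\geq0$. A Riemannian manifold locally has curvature
$\geq\kappa$ if and only if its sectional curvature is $\geq\kappa$.
\end{itemize}

Note that \emph{if geodesics $\sigma_i$ starting at $p$ converge to a
nonconstant geodesic $\sigma$, then $\sigma_i'(0)\to\sigma'(0)$.} Indeed,
$\Sigma_p$ is compact, and along any subsequence with convergent directions we
have
\[
\angle(\sigma_j,\sigma)\leq\liminf_{i\to\infty}\angle(\sigma_j,\sigma_i)
\longrightarrow0\qquad\text{as }j\to\infty.
\]

\subsection{Cohomogeneity one Alexandrov spaces}

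Let $G$ act isometrically on $X$.

\begin{definition}
A geodesic is \emph{normal} if its length is the distance between the orbits of
its endpoints.
\end{definition}

Any shortest path from a point to an orbit is normal, and so are its translates
by $G$.

\begin{lemma}\label{l:normal}
Let $\sigma,\tau\colon[a,b]\to X$ be normal geodesics from an orbit $P$ to an
orbit $Q$. If $\sigma(t)=\tau(t)$ for some $t\in(a,b)$, then $\sigma=\tau$. In
particular, an element of $G$ that fixes an interior point of $\sigma$ fixes
every point of $\sigma$.
\end{lemma}

\begin{proof}
The curve $\sigma|_{[a,t]}$ followed by $\tau|_{[t,b]}$ joins $P$ to $Q$ and has
length $\dist(P,Q)$, so it is a geodesic. It shares a segment with each of
$\sigma$ and $\tau$, so it equals both by (F1). For the last assertion take
$\tau=g\sigma$.
\end{proof}

Suppose now that $X/G$ is an interval, and identify it isometrically with
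$[0,L]$. Let $r\colon X\to[0,L]$ be the projection, and put $P=r^{-1}(0)$ and
$Q=r^{-1}(L)$. Then
\begin{equation}\label{e:r}
r=\dist_P=L-\dist_Q.
\end{equation}
Fix a normal geodesic $c\colon[0,L]\to X$ from $P$ to $Q$, so that $r(c(t))=t$.
By Lemma~\ref{l:normal}, its interior points have a common isotropy group $H$,
which is contained in $K_-=G_{c(0)}$ and in $K_+=G_{c(L)}$. Thus $H$ is a
principal isotropy group, and translating $c$ replaces it by any prescribed
conjugate. The \emph{group diagram} of the action is $(G,H,K_-,K_+)$.

For any closed subgroups $H\subset K_\pm\subset G$, let $M$ be the compact
$G$-space obtained from $G/H\times[0,L]$ by projecting $G/H\times\{0\}$ onto
$G/K_-$ and $G/H\times\{L\}$ onto $G/K_+$. The map
\[
[g,(kH,s)]\longmapsto(gkH,\,sL/2),\qquad 0\leq s\leq1,
\]
identifies $G\times_{K_-}C(K_-/H)$, the cone bundle associated with
$G\to G/K_-$, with the half $t\leq L/2$ of $M$. The other half is treated in the
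same way. So $M$ is the union of cone bundles in Theorem~A.

\subsection{Proof of Theorem A}

Parts (1) and (2) are Propositions~\ref{p:interval} and~\ref{p:circle}. The main
step is the next proposition, in which we keep the notation above.

\begin{proposition}\label{p:directions}
Put $p=c(0)$, $K=K_-$ and $Y=\dir pQ\subset\Sigma_p$.
\begin{itemize}
\item[(1)] The map $kH\mapsto(kc)'(0)$ is a $K$-equivariant homeomorphism
$K/H\to Y$.
\item[(2)] If $Y$ has more than two points, then $Y$, with the angle metric, is
an Alexandrov space of curvature $\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $\sigma$ be a shortest path from $p$ to $Q$. Then $\sigma(L/2)=gc(L/2)$
for some $g\in G$. Lemma~\ref{l:normal} gives $\sigma=gc$, and so $g\in K$.
Hence the map is onto. It is injective by (F1), and continuous because
convergent geodesics from $p$ have convergent directions. As $K/H$ is compact,
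it is a homeomorphism.

(2) We compute $h=d_pr$ from each of the two expressions in \eqref{e:r}. The
second one and (F3) give
\begin{equation}\label{e:max}
h(v)=\max_{\xi\in Y}\,\langle v,\xi\rangle,
\qquad\text{so}\qquad
Y=\{\xi\in\Sigma_p:h(\xi)\geq1\}.
\end{equation}
The first one gives
\begin{equation}\label{e:dist}
h=\dist_Z,\qquad\text{where }Z=h^{-1}(0)\subset T_p.
\end{equation}
Indeed, $h\leq\dist_Z$ because $h$ is $1$-Lipschitz. If $x_i\in\lambda_iX$
converge to $v$, then points of $P$ nearest to $x_i$ subconverge to some
$z\in Z$ with $|zv|=h(v)$, which gives equality.

Let $\xi,\eta\in Y$ make an angle $2\alpha<\pi$, and let $\zeta$ be a midpoint
between them in $\Sigma_p$. The point $m=(\cos\alpha)\zeta$ is a midpoint
between them in $T_p$, since $|m\xi|=|m\eta|=\sin\alpha=\frac12|\xi\eta|$. Every
$z\in Z$ is at distance at least $1$ from $\xi$ and from $\eta$. As $T_p$ has
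curvature $\geq0$,
\[
|zm|^2\ \geq\ \tfrac12|z\xi|^2+\tfrac12|z\eta|^2-\tfrac14|\xi\eta|^2
\ \geq\ 1-\sin^2\alpha\ =\ \cos^2\alpha .
\]
By \eqref{e:dist}, $(\cos\alpha)\,h(\zeta)=h(m)\geq\cos\alpha$. Hence
$\zeta\in Y$ by \eqref{e:max}.

Since $Y$ is compact, repeated bisection joins any two of its points at distance
less than $\pi$ by a geodesic in $Y$. If $\xi,\eta\in Y$ are at distance $\pi$,
take a third point $\omega\in Y$. The perimeter bound gives
$\angle(\xi,\omega)+\angle(\omega,\eta)=\pi$, and both terms are less than
$\pi$. So $\xi$ and $\eta$ are joined by a geodesic in $Y$ through $\omega$.
Thus $Y$ is a compact geodesic subspace of $\Sigma_p$, and it inherits the
curvature bound.
\end{proof}

\begin{proposition}\label{p:interval}
If $X$ is closed and $X/G$ is an interval, then $X$ is equivariantly
homeomorphic to $M$, and $K_\pm/H$ are positively curved homogeneous spaces.
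Conversely, if $K_\pm/H$ are positively curved homogeneous spaces, then $M$ has
an invariant metric that makes it a closed Alexandrov space with group diagram
$(G,H,K_-,K_+)$.
\end{proposition}

\begin{proof}
The geodesic $c$ meets each orbit exactly once, with isotropy groups $K_-$, $H$
and $K_+$. So $(gH,t)\mapsto gc(t)$ induces a continuous equivariant bijection
$M\to X$. It is a homeomorphism because $M$ is compact.

By symmetry it suffices to consider $K_-/H\cong Y$. Suppose that $Y$ is a single
point $\xi$. Then $\langle\cdot,\xi\rangle=h\geq0$ on $T_p$, so $T_p$ is not
Euclidean, and every point of $P$ is singular. But $P\cong G/H$ has topological
dimension $n-1$, because $G/H\times(0,L)$ is open in $X$. Hausdorff dimension is
at least topological dimension, so this contradicts (F4). If $Y$ has two points,
it is $S^0$. Otherwise, Proposition~\ref{p:directions} and Theorem~B show that
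the angle metric on $Y$ is a $K_-$-invariant Riemannian metric on the connected
manifold $K_-/H$. By (F5), this manifold is a circle or has sectional curvature
$\geq1$.

For the converse, take $L=3$. Scale invariant metrics on $K_\pm/H$ so that the
Euclidean cones $C_\pm$ over them have curvature $\geq0$. Give $G$ a
bi-invariant Riemannian metric. By (F5), applied to each component, the
quotients
\[
E_\pm=(G\times C_\pm)/K_\pm,\qquad k\cdot(g,v)=(gk^{-1},kv),
\]
have curvature $\geq0$, and $G$ acts on them isometrically from the left.
Embed the open sets $\{t<3\}$ and $\{t>0\}$ of $M$ as open sets of $E_-$ and
$E_+$ by
\[
(gH,t)\mapsto[g,\,t\cdot eH]\qquad\text{and}\qquad
(gH,t)\mapsto[g,\,(3-t)\cdot eH].
\]
The groups $K_\pm$ act freely, and the cones are smooth away from their
vertices. So we obtain two smooth invariant Riemannian metrics $\beta_\pm$ on
$G/H\times(0,3)$. Choose a smooth function $\chi\colon[0,3]\to[0,1]$ that equals
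$0$ on $[0,1]$ and $1$ on $[2,3]$, and put
\[
\beta=(1-\chi(t))\,\beta_-+\chi(t)\,\beta_+ .
\]

Measure lengths in $M$ by $E_-$ on $\{t<1\}$, by $\beta$ on $\{0<t<3\}$, and by
$E_+$ on $\{t>2\}$. These rules agree on the overlaps, so they define an
invariant length metric that is locally isometric to the three models. It has
curvature $\geq0$ where $t<1$ or $t>2$. On the remaining compact set
$G/H\times[1,2]$, the sectional curvature of $\beta$ is bounded below. Hence $M$
is a compact Alexandrov space. For $\beta_\pm$, and therefore for $\beta$, the
field $\partial_t$ has unit length and is orthogonal to the orbits. So
$t\mapsto(eH,t)$ is a normal geodesic, and the group diagram is the given one.

Finally, $M$ has no boundary. This needs checking only at the points
$[e,o]\in E_\pm$, where $o$ is the vertex. Let $\mathfrak m$ be the orthogonal
complement of the Lie algebra of $K_\pm$ in that of $G$. An element $k\in K_\pm$
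near $e$ moves $v\in C_\pm$ by $O(|v|\dist(k,e))$. Hence the chart
$(A,v)\mapsto[\exp A,v]$ on $\mathfrak m\times C_\pm$ changes distances by a
factor that tends to $1$ at $(0,o)$, and the tangent cone is
$\mathfrak m\times C_\pm$. The space of directions is thus the join of a round
sphere, possibly empty, with $K_\pm/H$, and it has no boundary.
\end{proof}

\begin{proposition}\label{p:circle}
If $X/G$ is a circle, then $X$ is equivariantly homeomorphic to the mapping
torus of the diffeomorphism $gH\mapsto gaH$ of $G/H$, for some $a\in N(H)$. In
particular, $X$ is a manifold and a $G/H$-bundle over the circle with structure
group $N(H)/H$.
\end{proposition}

\begin{proof}
Identify $X/G$ isometrically with $\R/L\Z$. Concatenate normal geodesics over
consecutive quarters of the circle. This gives a unit speed curve
$c\colon\R\to X$ with $c(t)$ lying over $t$ modulo $L$. Each piece of $c$ of
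length at most $L/2$ realizes the distance between two orbits, so it is a normal
geodesic. By Lemma~\ref{l:normal}, $G_{c(t)}$ is locally constant, and hence is
one group $H$ for all $t$.

Write $c(L)=ac(0)$. Comparing isotropy groups gives $aHa^{-1}=H$. The continuous
equivariant surjection $G/H\times[0,L]\to X$, $(gH,t)\mapsto gc(t)$, identifies
$(gH,L)$ with $(gaH,0)$ and makes no other identifications. By compactness it
induces the required homeomorphism.
\end{proof}

\section{Proof of Theorem B}\label{S:B}

We use only Subsection~\ref{SS:facts}. We may assume that $Y$ is not a point.
Identify $Y$ with the connected smooth manifold $K/H$, put $x=eH$, and let $\mu$
be the invariant probability measure. By (F4) and homogeneity, $x$ is regular,
so its tangent cone is a Euclidean space $\R^\ell$. For
$\varphi\in C^\infty(K/H)$ put
\[
f_\varphi(y)=\int_Y\varphi(a)\,|ay|\,d\mu(a).
\]
This function is smooth on $K/H$, because
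$f_\varphi(kx)=\int_Y\varphi(ka)\,|ax|\,d\mu(a)$. By (F3) and dominated
convergence, it also has a differential on the tangent cone:
\[
d_xf_\varphi(v)=-\int_Y\varphi(a)\,u_a(v)\,d\mu(a),
\qquad u_a(v)=\max\{\langle v,\xi\rangle:\xi\in\dir xa\}.
\]

These differentials are linear. Indeed, $f_1$ is constant, so
$u_a(v)+u_a(-v)$ has integral zero. This quantity is the difference between the
maximum and the minimum of $\langle v,\cdot\rangle$ on $\dir xa$, so it is
nonnegative. Letting $v$ run through a basis, we see that $\dir xa$ is a single
point for almost every $a$.

Every linear form on $\R^\ell$ occurs in this way. Indeed, let $b$ be an
interior point of a geodesic that leaves $x$ in the direction $\xi$. The
geodesic from $x$ to $b$ is unique by (F1), so $\dir xa\to\{\xi\}$ as $a\to b$.
If probability densities $\varphi$ concentrate at $b$, then
$d_xf_\varphi\to-\langle\cdot,\xi\rangle$. The forms $d_xf_\varphi$ make up a
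linear subspace, and the directions $\xi$ span $\R^\ell$, so the claim follows.

We can therefore choose a smooth map
$F=(f_{\varphi_1},\dots,f_{\varphi_\ell})\colon K/H\to\R^\ell$ such that $d_xF$
is the identity. Then
\begin{equation}\label{e:F}
|F(y)-F(x)|=(1+o(1))\,|xy|\qquad\text{as }y\to x.
\end{equation}

Let $DF$ be the ordinary derivative of $F$ at $x$. Every tangent vector to the
manifold $K/H$ at $x$ is the initial velocity of a curve $y(t)=\exp(tA)x$, with
$A$ in the Lie algebra of $K$. If $DF(y'(0))=0$, then $|x\,y(t)|=o(t)$ by
\eqref{e:F}. Since $K$ acts by isometries, for each fixed $t$ we get
\[
|x\,y(t)|\leq j\,|x\,y(t/j)|\longrightarrow0\qquad\text{as }j\to\infty .
\]
So $y$ is constant. Thus $DF$ is injective, and $\|w\|=|DF(w)|$ is a Euclidean
norm on the tangent space of $K/H$ at $x$.

By \eqref{e:F}, $\|y'(0)\|=\lim_{t\downarrow0}|x\,y(t)|/t$ for every smooth
curve $y$ starting at $x$. The norm is therefore $H$-invariant, and it extends
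to a smooth $K$-invariant Riemannian metric on $K/H$. Let $\rho$ be the
Riemannian distance. In normal coordinates at $x$ we see that
$\rho(x,y)=(1+o(1))\,|F(y)-F(x)|$, so $\rho(x,y)/|xy|\to1$ as $y\to x$. Both
metrics are $K$-invariant, so this holds at every base point, uniformly. Hence
they assign the same length to every curve. Both are length metrics, so they
coincide. \qed

\end{document}
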